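\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LoR}{\mathrm{LoR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QL}{Q^{\LoR}_{\ell}}
\newcommand{\WL}{W^{\LoR}_{\ell}}
\newcommand{\OL}{\OPT^{\LoR}_{\ell}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds on the Locality-of-Reference Optimality\\ of Cache-Oblivious Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a real machine, a memory access is cheap when it lands near a recent one.
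Afshani, Iacono, Jayapaul, Karsin and Sitchinava showed that, for problems
satisfying a condition called $B$-stability, an optimal cache-oblivious
algorithm is also optimal under every concave cost on the distance between
consecutive accesses. We determine what happens for all problems. The factor
lost is at most $\sum_{B\le N}(\sqrt B-\sqrt{B-1})^2=\frac14\ln N+O(1)$, where
$N$ is the algorithm's longest jump, and this value is best possible. We also
give a tight bound for each individual cost function, and a necessary and
sufficient condition on a problem for the loss to be constant. We then turn to
costs that depend on both distance and time. The earlier theorem for such costs,
which allows a threshold function of time, fails as stated. In a revised model we
prove it for every non-decreasing function of time and for memories that include
grids of any fixed dimension, with a tight logarithmic loss when no stability is
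assumed.
\end{abstract}

\section{Introduction}

The time needed to access a memory cell depends heavily on what the program did
just before. The Disk Access Model~\cite{AV88} describes this dependence with one
cache of size $M$ that is filled in blocks of size $B$. A cache-oblivious
algorithm~\cite{FLPR12} knows neither parameter, so one analysis applies to every
level of a cache hierarchy. Caches are only one of the mechanisms that favor
local access patterns, however. Address translation, the motion of a disk arm
and the physical distance between cells do so as well, and a separate algorithm
for each mechanism is hardly practical.

\para{From cache misses to locality.}
Afshani, Iacono, Jayapaul, Karsin and Sitchinava~\cite{AIJKS} proposed the
\emph{locality of reference (LoR)} model to treat such mechanisms together. In
its memoryless form, a jump over $d$ addresses costs $\ell(d)$, where $\ell$ is
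concave and non-decreasing. Their main theorem says that an algorithm for a
\emph{$B$-stable} problem is asymptotically optimal for all such $\ell$ exactly
when it is asymptotically optimal for one-block caches of all sizes. Here
$B$-stability means that every algorithm has a single input that is hard for all
block sizes at once. They state a similar theorem for costs
$\max(f(d),g(\delta))$, where $\delta$ is the time since a nearby access and $g$
is a $0$--$1$ threshold function.

For problems that are not $B$-stable they give no guarantee, and show that a
factor $\Theta(\log\log\log n)$ can be lost. This leaves three questions. How
large can the loss be? For which problems is it constant? And which functions of
distance and time can be handled?

\subsection{Our results.}
Call the \emph{loss} of an algorithm its approximation ratio for an LoR cost
divided by its approximation ratio for cache misses.
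Section~\ref{sec:memoryless} answers the first two questions in the memoryless
model.

\begin{enumerate}
\item \emph{Every problem.} If the longest jump of the algorithm is $N$, its
loss is at most
\[
\Lambda_N=\sum_{B=1}^N\bigl(\sqrt B-\sqrt{B-1}\bigr)^2\le 1+\tfrac14\ln N ,
\]
and no smaller number works (Theorem~\ref{thm:main} and
Corollary~\ref{cor:tight}). We also find the worst loss, up to a factor $6$, for
each $\ell$. For the logarithmic cost of address translation it is
$\Theta(\log\log N)$.

\item \emph{The exact condition.} Among problems that have an optimal
cache-oblivious algorithm, all such algorithms are LoR-optimal if and only if the
problem is \emph{stable on average} (Theorem~\ref{thm:char}). This condition asks
for a hard distribution in place of a hard input, and it is strictly weaker than
$B$-stability.
\end{enumerate}

Section~\ref{sec:general} addresses the third question.

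\begin{enumerate}\setcounter{enumi}{2}
\item \emph{Any temporal cost, in many geometries.} We consider costs
$\max(f,g)$ where $g$ is an arbitrary non-decreasing function. The spatial cost
$f$ may be a strictly sublinear function of distance on a line or a grid, or any
non-decreasing function of distance in a hierarchy of blocks. The total cost of a
sequence lies between two integrals of LRU miss counts
(Theorem~\ref{thm:equiv}). Under a standard regularity condition, it follows that
the loss is $O(1)$ for problems that are stable on average. For arbitrary
problems it is $O(\log T)$, where $T$ is the number of accesses, and this is
tight (Theorem~\ref{thm:general}).
\end{enumerate}

Our setting departs from that of~\cite{AIJKS} in two ways, for reasons given in
Appendix~\ref{app:model}. First, we always align the blocks of a one-block cache
at random. The memoryless proof in~\cite{AIJKS} works with this smoothed cost,
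but its reduction from fixed alignment does not hold, so we read their theorem as
a statement about the smoothed cost. Second, their theorem for costs involving
time has a counterexample, so Section~\ref{sec:general} uses a revised model.
For polylogarithmic $g$, our result also holds when time is measured by
accumulated cost, as in their model (Theorem~\ref{thm:clock}).

\subsection{Example application: searching in a physical memory.}
\label{sec:example}
Suppose that $n^{O(1)}$ memory cells form a three-dimensional grid, numbered in
Z-order, and that a jump over physical distance $d\ge1$ costs $2+\ln d$. Store a
search tree on $n$ keys in the van Emde Boas layout~\cite{Prokop}. A uniformly
random query is hard for all caches at once, so searching is stable on average.
Theorems~\ref{thm:equiv} and~\ref{thm:general} then show that a worst-case search
costs $\Theta(\log n\log\log n)$. No comparison-based structure does
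asymptotically better, even one designed for this grid. The same layout is
optimal for every other cost in Sections~\ref{sec:memoryless}
and~\ref{sec:general}. The details are in Appendix~\ref{app:search}.

\subsection{Related work.}
The closest work is~\cite{AIJKS}, and we know of no later strengthening of its
theorems. We use its decomposition of concave functions
(Lemma~\ref{lem:decomp}) and its method of summing cache bounds over block sizes.
Replacing a hard input by a hard distribution through the minimax theorem is in
the spirit of Yao~\cite{Yao}.

Frigo et al.~\cite{FLPR12} relate cache-oblivious algorithms to multilevel LRU
caches and to the hierarchical memory model~\cite{AACS87}. The case $D=1$ of
Theorem~\ref{thm:equiv} is essentially the cost of such an LRU hierarchy, and we
do not claim it as new. Jurkiewicz, Mehlhorn and Nicholson~\cite{JM13,JMN14}
bound the address translation cost of cache-oblivious algorithms. Smith, Goldfarb
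and Ding~\cite{SGD22} study a cost that depends on reuse distance alone.

Charging an access according to its best earlier neighbor is the idea behind the
unified bound for dictionaries~\cite{Iacono01,BCDI07}, which has the form
$\log(d+\delta)$. Derryberry~\cite{Derryberry} viewed that bound through a
hierarchy of randomly shifted caches, and Cao, Qi and Wang~\cite{CQW26} compare
it with a fixed hierarchy. Theorem~\ref{thm:equiv} is a comparison of this kind
for general spatial costs, temporal costs and geometries.

\section{Preliminaries}

\subsection{Models of computation}
Algorithms are deterministic and may be non-uniform, so a competitor can have the
machine's parameters built in. A problem has finitely many instances of each size
$n$; for comparison problems we identify instances of the same order type. We fix
$n$ and omit it from the notation. On instance $I$, algorithm $A$ produces a
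non-empty sequence of addresses $E(A,I)=(e_1,e_2,\dots)$. For a cost $Q_x$ on
sequences, put
\[
W_x(A)=\max_I Q_x(E(A,I)),\qquad \OPT_x=\inf_A W_x(A),
\]
where the infimum is over all correct algorithms.

\begin{definition}
An algorithm $A$ is \emph{$c$-optimal} for a family of costs $(Q_x)$ if
$W_x(A)\le c\cdot\OPT_x$ for all $x$. It is \emph{optimal} for the family if this
holds with one constant $c$ for all large $n$.
\end{definition}

A \emph{$B$-block} is a set $\{jB,\dots,jB+B-1\}$. We describe a cache by its
number of blocks $k=M/B$, and allow $k=\infty$. Let $Q_{k,B}$ and
$Q^{\id}_{k,B}$ count the misses of an initially empty cache under LRU and under
ideal replacement. Access $i$ is an LRU hit exactly when, for some $j<i$, the
address $e_j$ is in the block of $e_i$ and $e_j,\dots,e_{i-1}$ meet at most $k$
blocks. This gives the familiar inclusion property (cf.~\cite{MGST70}):
\begin{equation}\label{eq:incl}
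Q_{k',B'}(E)\le Q_{k,B}(E)\qquad\text{if $k\le k'$ and $B$ divides $B'$.}
\end{equation}

\begin{lemma}[Sleator and Tarjan~\cite{ST85}; see also~\cite{FLPR12}]
\label{lem:ST}
If both caches start empty and $h\le k<\infty$, then
$Q_{k,B}(E)\le\frac{k}{k-h+1}\,Q^{\id}_{h,B}(E)$.
\end{lemma}

\subsection{Smoothed cost}
Let $\ell_B(d)=\min(1,d/B)$. If the block boundaries are shifted uniformly at
random, the expected number of times that $E$ changes block is
\[
Q_B(E)=\sum_{i\ge2}\ell_B(|e_i-e_{i-1}|).
\]
This is the smoothed cost of a one-block cache. Suppose that $E$ visits every
cell of a set $Z$, and let $\Gamma$ be the multiset of gaps between consecutive
cells of $Z$. Then
\begin{equation}\label{eq:visit}
Q_B(E)\ \ge\ y_\Gamma(B):=\sum_{d\in\Gamma}\ell_B(d).
\end{equation}
Indeed, under each shift $E$ enters every block that meets $Z$, whereas the
sorted scan of $Z$ enters each of them once and has cost $y_\Gamma(B)$.

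\subsection{Problems that are stable on average}
\begin{definition}
A problem is \emph{$\sigma$-stable on average} for a family $(Q_x)$ if every
correct algorithm $A$ has a distribution $\mu$ on instances such that
\[
\mathbb E_{I\sim\mu}\,Q_x(E(A,I))\ge \OPT_x/\sigma\qquad\text{for all }x.
\]
It is \emph{stable on average} if one constant $\sigma$ works for all large $n$.
\end{definition}

The $B$-stability of~\cite{AIJKS} is the case in which $\mu$ is a point
mass.\footnote{We take the constant in their definition to be independent of the
algorithm, as their proofs require.} That case already excludes some simple
problems. Store an $m\times m^2$ bit matrix by rows, and let a flag in the first
cell ask for the parity of either the first row or the first column. By
\eqref{eq:visit}, these requests cost at least $(m^2-1)/B$ and
$(m-1)\ell_B(m^2)$, and direct scanning attains both bounds. So an even mixture
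of the two requests gives $\sigma=2$. For direct scanning, however, a row request
at $B=m^2$ and a column request at $B=1$ each cost only $O(\OPT_B/m)$. Hence the
problem is not $B$-stable.

\section{Memoryless algorithms}\label{sec:memoryless}

In this section addresses are arbitrary integers. Let $\cL$ be the set of
concave, non-decreasing functions $\ell$ on $\{0,1,2,\dots\}$ with
$\ell(0)=0<\ell(1)$. The condition $\ell(0)=0$ makes an immediately repeated
access free, as it is in a cache. The LoR cost of $E$ is
\[
\QL(E)=\sum_{i\ge2}\ell(|e_i-e_{i-1}|).
\]
An algorithm is \emph{CO-optimal} if it is optimal for $(Q_B)_{B\ge1}$, and
\emph{LoR-optimal} if it is optimal for $(\QL)_{\ell\in\cL}$. The second property
implies the first because $\ell_B\in\cL$.

\subsection{Main result.}
Fix $\ell\in\cL$ and $N\ge1$. For $1\le B\le N$ put
$s_B=\ell(B)-\ell(B-1)$ and $\alpha_B=B(s_B-s_{B+1})$, where $s_{N+1}=0$. Each
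$\alpha_B$ is non-negative.

\begin{lemma}[\cite{AIJKS}]\label{lem:decomp}
For all $d\ge0$, $\sum_{B=1}^N\alpha_B\ell_B(d)=\ell(\min(d,N))$.
\end{lemma}
\begin{proof}
Both sides vanish at $0$ and are constant from $N$ on. For $1\le d\le N$, the
left side grows by $\sum_{B=d}^N(s_B-s_{B+1})=s_d$ between $d-1$ and $d$.
\end{proof}

The loss will be governed by the following two quantities, where $w$ is a
positive function on $\{1,\dots,N\}$:
\[
\rho(\ell,w)=\frac{\sum_{B\le N}\alpha_B\,w(B)}{\max_{B\le N}\ell(B)\,w(B)},
\qquad
\kappa(\ell)=\sum_{B\le N}\frac{\alpha_B}{\ell(B)} .
\]
Clearly $\rho(\ell,w)\le\kappa(\ell)$, with equality when $w$ is proportional to
$1/\ell$.

\begin{lemma}\label{lem:kappa}
Every $\ell\in\cL$ has $\kappa(\ell)\le\Lambda_N$, with equality for
$\ell(d)=\sqrt d$. Moreover, $\frac14\ln N\le\Lambda_N\le1+\frac14\ln N$.
\end{lemma}
\begin{proof}
Summation by parts gives
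\[
\kappa(\ell)=1+\sum_{B=2}^N s_B\left(\frac B{\ell(B)}-\frac{B-1}{\ell(B-1)}\right).
\]
With $x=\ell(B)/\ell(B-1)$, the term of index $B$ equals
\[
2B-1-\frac Bx-(B-1)x\ \le\ 2B-1-2\sqrt{B(B-1)}=\bigl(\sqrt B-\sqrt{B-1}\bigr)^2 ,
\]
and equality holds for $x=\sqrt{B/(B-1)}$. The right side is
$\bigl(\int_{B-1}^B\frac{dt}{2\sqrt t}\bigr)^2$. This is at least $1/(4B)$, and
at most $\int_{B-1}^B\frac{dt}{4t}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be $c$-optimal for $(Q_B)_{B\ge1}$ on an arbitrary problem. Let $N\ge1$
be its longest jump over all instances, and put $w(B)=\OPT_B$. Then for every
$\ell\in\cL$,
\[
\WL(A)\ \le\ c\,\rho(\ell,w)\,\OL\ \le\ c\,\kappa(\ell)\,\OL\ \le\ c\,\Lambda_N\,\OL .
\]
If the problem is $\sigma$-stable on average, then also
$\WL(A)\le c\,\sigma\,\OL$.
\end{theorem}
\begin{proof}
Since no jump of $A$ exceeds $N$, Lemma~\ref{lem:decomp} gives
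\[
\WL(A)\le\sum_{B\le N}\alpha_BW_B(A)\le c\sum_{B\le N}\alpha_Bw(B).
\]
Let $A'$ be any correct algorithm. Concavity and monotonicity give
$\ell(d)\ge\ell(B)\ell_B(d)$ for all $d$ and $B$. Therefore
$\WL(A')\ge\ell(B)w(B)$ for every $B$. This proves the first inequality, and
Lemma~\ref{lem:kappa} completes the chain.

If the problem is $\sigma$-stable on average, let $\mu$ be the distribution for
$A'$. Lemma~\ref{lem:decomp} gives $\ell\ge\sum_B\alpha_B\ell_B$, so
\[
\WL(A')\ge\sum_{B\le N}\alpha_B\,\mathbb E_{I\sim\mu}Q_B(E(A',I))
\ge\frac1\sigma\sum_{B\le N}\alpha_Bw(B).\qedhere
\]
\end{proof}

For $\ell(d)=\log(1+d)$ we have $\alpha_B=\Theta(1/B)$ for $B<N$ and
$\alpha_N=\Theta(1)$, so $\kappa(\ell)=\Theta(\log\log N)$. The finer bound
$\rho$ is often constant. Lemma~\ref{lem:decomp} gives
$\sum_{2^j\le B<2^{j+1}}\alpha_B\le2\ell(2^j)$, and $w$ is non-increasing. Hence
$\rho=O(1)$ whenever the products $\ell(2^j)w(2^j)$ decay geometrically away from
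their maximum. This can be checked from the worst-case cache complexity alone.

For the converse we need sequences with a prescribed cost at every block size.

\begin{lemma}\label{lem:realize}
In each of the following cases there is a multiset $\Gamma$ of positive integers
with maximum $N$ that satisfies the stated bounds for $1\le B\le N$.
\begin{enumerate}
\item[(a)] If $H\in\cL$ is strictly increasing, then
$H(B)/B\le y_\Gamma(B)\le H(B)/B+1$.
\item[(b)] If $w(B)$ is non-increasing, $Bw(B)$ is non-decreasing and
$w(N)\ge1$, then $w(B)\le y_\Gamma(B)\le3w(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The integers $\lceil H(d)-H(d-1)\rceil$, for $1\le d\le N$, are positive and
non-increasing. Choose $\Gamma$, with elements in $\{1,\dots,N\}$, so that
exactly this many of its elements are at least $d$. Then
$By_\Gamma(B)=\sum_{d\le B}\lceil H(d)-H(d-1)\rceil$, which lies between $H(B)$
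and $H(B)+B$.

(b) Put $H(0)=0$ and $H(B)=\min_{1\le b\le N}w(b)(b+B)$ for $B\ge1$. This
function is concave and strictly increasing. Let $B\le N$. Taking $b=B$ gives
$H(B)\le2Bw(B)$. Also $Bw(B)\le bw(b)$ for $b\ge B$, and $Bw(B)\le Bw(b)$ for
$b\le B$, so $H(B)\ge Bw(B)$. Now apply (a) and use $w(B)\ge1$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $P$ be a problem that has a CO-optimal algorithm. Every CO-optimal algorithm
for $P$ is LoR-optimal if and only if $P$ is stable on average for
$(Q_B)_{B\ge1}$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that the condition is sufficient. For necessity, let
$A$ be $c$-optimal for $(Q_B)$, with longest jump $N$. If $N=0$, then all optima
vanish and there is nothing to prove.

For every $E$, the cost $Q_B(E)$ is non-increasing in $B$ and $BQ_B(E)$ is
non-decreasing. Both properties pass to $\OPT_B$. Moreover,
$c\,\OPT_N\ge W_N(A)\ge1$. Lemma~\ref{lem:realize}(b), applied to $c\,\OPT_B$,
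gives a multiset $\Gamma$ with $c\,\OPT_B\le y_\Gamma(B)\le3c\,\OPT_B$ for
$B\le N$. For $B>N$ we have $y_\Gamma(B)=\frac NBy_\Gamma(N)$, and so
\[
\OPT_B\le W_B(A)=\tfrac NBW_N(A)\le y_\Gamma(B)\le3c\tfrac NB\OPT_N\le3c\,\OPT_B .
\]
Let $A^+$ run $A$ and then make dummy reads whose jumps are the elements of
$\Gamma$. It is $4c$-optimal for $(Q_B)$, and on every instance it costs at least
$\OPT_B$ for every $B$. By hypothesis, $A^+$ is $c'$-optimal for the LoR costs,
with $c'$ independent of $n$.

Let $\nu$ be a probability distribution on a finite set $F$ of block sizes, and
put $\ell=\sum_{B\in F}\nu_B\ell_B/\OPT_B\in\cL$. Then $\WL(A^+)\ge1$, so every
correct algorithm $A'$ satisfies
\[
\max_I\sum_{B\in F}\nu_B\,\frac{Q_B(E(A',I))}{\OPT_B}\ \ge\ \frac1{c'} .
\]
This holds for all $\nu$. By the minimax theorem for finite games, there is a
distribution $\mu$ on instances with
$\mathbb E_\mu Q_B(E(A',I))\ge\OPT_B/c'$ for all $B\in F$. These are closed
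conditions on $\mu$, and the distributions form a compact set. Hence one $\mu$
satisfies them for all $B$.
\end{proof}

\subsection{Matching lower bounds.}
We now construct problems on which Theorem~\ref{thm:main} is tight. The answer is
stored in two places, one better for worst-case cache misses and the other better
for $\ell$. All deterministic algorithms are allowed.

\begin{theorem}\label{thm:lower}
Let $K\ge1$, let $\Gamma$ be a multiset of positive integers with maximum $N$,
and write $y=y_\Gamma$. There is a problem with $\OPT_B=y(B)$ for all $B$, and it
has an algorithm $A_0$ with longest jump $N$ that is $1$-optimal for $(Q_B)$. If
$A=A_0$, or if $A$ is any algorithm that is $c$-optimal for $(Q_B)$ with $c<K$,
then for every $\ell\in\cL$,
\[
\WL(A)\ \ge\ \frac{\rho(\ell,y)}{K+1/y(N)}\,\OL .
\]
\end{theorem}
\begin{proof}
Let $Y$ be a set with largest element $-1$ whose gaps are $\Gamma$. For
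$1\le j\le N$, put $m_j=\lceil Ky(j)\rceil$ and $X_j=\{0,j,2j,\dots,m_jj\}$. An
instance has one bit in each cell of the smallest interval containing these sets.
Cell $0$ also holds an index $j$. It is promised that the bits of $X_j$ and the
bits of $Y$ have the same parity, and the task is to output that parity.

On an instance with index $j$, a correct algorithm visits all of $X_j$ or all of
$Y$. Otherwise we could flip one unvisited bit in each set, which keeps the
promise and the execution but changes the answer. By \eqref{eq:visit}, its cost
$Q_B$ is therefore at least $\min(m_j\ell_B(j),y(B))$. For $j=\min(B,N)$ this
minimum is $y(B)$. The algorithm $A_0$ that scans $Y$ costs exactly $y(B)$. So
$\OPT_B=y(B)$, and $A_0$ is $1$-optimal.

A $c$-optimal algorithm with $c<K$ never visits all of $X_j$, since doing so costs
at least $m_j\ge K\,\OPT_j$ at block size $j$. Thus every $A$ in the statement
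visits all of $Y$. By \eqref{eq:visit} and Lemma~\ref{lem:decomp},
$\WL(A)\ge\sum_{B\le N}\alpha_By(B)$. On the other hand, reading cell $0$ and
continuing through $X_j$ is a correct algorithm. Hence
\[
\OL\le\max_{j\le N}m_j\ell(j)\le\Bigl(K+\frac1{y(N)}\Bigr)\max_{j\le N}\ell(j)y(j).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
The bounds of Theorem~\ref{thm:main} are tight in the following senses.
\begin{enumerate}
\item[(a)] Let $\ell\in\cL$, and let $w$ be as in Lemma~\ref{lem:realize}(b). Some
problem with $w(B)\le\OPT_B\le3w(B)$ for $B\le N$ has a $1$-optimal algorithm
with longest jump $N$ and loss at least $\rho(\ell,w)/6$. In particular, a loss
of $\kappa(\ell)/6$ occurs.
\item[(b)] The supremum of the loss over all problems, all $\ell\in\cL$ and all
algorithms with longest jump $N$ is exactly $\Lambda_N$.
\item[(c)] A CO-optimal algorithm can have loss $\Omega(\log n)$ on inputs of
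size $n$. For $K$ tending to infinity arbitrarily slowly, there is a problem that
has CO-optimal algorithms, all of which have loss $\Omega((\log n)/K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use Lemma~\ref{lem:realize}(b) and $K=1$. Then
$\rho(\ell,y)\ge\rho(\ell,w)/3$ and $y(N)\ge1$. The special case is
$w(B)=\ell(N)/\ell(B)$.

For (b) and (c), take $\ell(d)=\sqrt d$ and apply Lemma~\ref{lem:realize}(a) to
$H(B)=S\sqrt B$. Then $\sum_B\alpha_By(B)\ge S\Lambda_N$, while
$\ell(B)y(B)\le S+\sqrt N$ and $y(N)\ge S/\sqrt N$. So the ratio in
Theorem~\ref{thm:lower} is at least
\[
\frac{\Lambda_N}{K\,(1+\sqrt N/S)^{2}} .
\]
Taking $K=1$ and $S\to\infty$ proves (b). For (c), take $S=N$ and $K\le N$. Since
$jy(j)\le Ny(N)\le N^{3/2}+N$, the input has $O(KN^{3/2})$ cells, and hence
$\Lambda_N=\Omega(\log n)$. Now let $N\to\infty$, with $K=1$ for the first claim
and $K\to\infty$ for the second.
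\end{proof}

\section{General models for algorithms with memory}\label{sec:general}

We now let an access start from any earlier access, at a price that depends on how
distant and how old that access is. In this section the addresses are
$0,\dots,U-1$, where $U$ may depend on $n$, and blocks have their usual fixed
alignment.

\subsection{General LoR model}

\begin{definition}\label{def:spatial}
Let $p>1$ and let $D\ge1$ be an integer. Let $f$ be a symmetric, non-negative
function on pairs of addresses, with $f(x,x)=0$ and maximum $\Delta>0$. We call
$f$ a \emph{$(p,D)$-spatial cost} if $f^p$ satisfies the triangle inequality and
there are block sizes $B(\lambda)$, for $0\le\lambda<\Delta$, such that:
\begin{enumerate}
\item[(i)] $B(\lambda)$ divides $B(\lambda')$ whenever $\lambda\le\lambda'$;
\item[(ii)] $f(x,y)\le\lambda$ whenever $x$ and $y$ lie in one $B(\lambda)$-block;
\item[(iii)] each $B(\lambda)$-block is adjacent to at most $D$ such blocks,
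itself included. Here two blocks are \emph{adjacent} if $f(x,y)\le\lambda$ for
some $x$ in the first and some $y$ in the second.
\end{enumerate}
\end{definition}

\para{Lines and grids.}
Number the cells of $\{0,\dots,2^h-1\}^m$ in Z-order, that is, by interleaving
the bits of their coordinates. For $m=1$ this is the ordinary address line. Let
$f(x,y)=\varphi(\|x-y\|_\infty)$, where $\varphi(0)=0$, $\varphi$ is
non-decreasing and $\varphi(d)^p/d$ is non-increasing. Examples are $d^a$ for
$0<a<1$, with $p=1/a$, and $2+\ln d$, with $p=2$. The function $\varphi^p$ is
subadditive, so $f^p$ satisfies the triangle inequality. Given $\lambda<\Delta$,
let $R$ be the largest integer with $\varphi(R)\le\lambda$, let $s$ be the largest
power of two with $s\le R+1$, and put $B(\lambda)=s^m$. The blocks are cubes of
side $s$, and $s-1\le R<2s$. So the definition holds with $D=5^m$.

\para{Hierarchies.}
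Let $B_1,B_2,\dots$ be finitely many block sizes below $U$, each dividing the
next, with arbitrary positive weights. Let $f(x,y)$ be the total weight of the
levels at which $x$ and $y$ lie in different blocks. Then
$f(x,z)\le\max(f(x,y),f(y,z))$, so any $p$ works. Take $B(\lambda)=B_t$ for the
least $t$ such that the first $t$ weights sum to more than $\lambda$. This gives
$D=1$.

\para{Time.}
We measure the age of an access by how many different places have been visited
since, at the resolution of the jump being made. For $j<i$ and $r\ge0$, let
$\delta_r(j,i)$ be the least number of sets of $f$-diameter at most $r$ that
cover $\{e_j,\dots,e_{i-1}\}$.

\begin{definition}\label{def:lor}
A \emph{locality function} is a pair $\ell=(f,g)$, where $f$ is a spatial cost and
$g\colon\{1,2,\dots\}\to[0,\infty]$ is any non-decreasing function with $g(1)=0$.
The cost of $E$ is $\QL(E)=\sum_ic_i$, where $c_1=\Delta$ and, for $i>1$,
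\[
c_i=\min_{j<i}\ \min_{r\ge f(e_j,e_i)}\ \max\bigl(r,\ g(\delta_r(j,i))\bigr).
\]
\end{definition}

The minimum is attained, because $r$ can be restricted to the values of $f$.
Taking $r=\Delta$ shows that $c_i\le\Delta$. Put
$k(\lambda)=\sup\{k:g(k)\le\lambda\}$. As $\delta_r$ is non-increasing in $r$, for
$i>1$ we have
\begin{equation}\label{eq:level}
c_i\le\lambda\iff\text{some $j<i$ has $f(e_j,e_i)\le\lambda$ and
$\delta_\lambda(j,i)\le k(\lambda)$.}
\end{equation}
An index $j$ that attains $c_i$ is a witness in \eqref{eq:level} for all
$\lambda\ge c_i$.

\subsection{Equivalence to cache-oblivious cost}

\begin{theorem}\label{thm:equiv}
Let $\ell=(f,g)$, where $f$ is a $(p,D)$-spatial cost. For every sequence $E$,
\[
\frac{p-1}{2Dp}\int_0^\Delta Q_{4D^3k(\lambda),B(\lambda)}(E)\,d\lambda
\ \le\ \QL(E)\ \le\ \int_0^\Delta Q_{k(\lambda),B(\lambda)}(E)\,d\lambda .
\]
If $D=1$, the second inequality is an equality.
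\end{theorem}
\begin{proof}
We have $\QL(E)=\int_0^\Delta|\{i:c_i>\lambda\}|\,d\lambda$. By (ii) and
\eqref{eq:level}, a hit in the cache $(k(\lambda),B(\lambda))$ has
$c_i\le\lambda$. This proves the upper bound. If $D=1$, then every set of
diameter at most $\lambda$ lies in one block. So $c_i\le\lambda$ also implies a
hit, and equality holds.

For the lower bound, fix $0<\lambda<\Delta$ and write $k=k(\lambda)$ and
$B=B(\lambda)$. We divide the accesses into groups of small diameter and show
that a cache can hold all the groups in use at any moment.

\para{Step 1: forming the groups.}
Make the accesses into a tree rooted at access $1$. The parent $\pi(i)$ of
$i>1$ is an index attaining $c_i$. Define heights by $h(1)=0$ and
$h(i)=h(\pi(i))+c_i^p$. We cut the tree into bands with the standard random
offset. Choose $u$ uniformly from $[0,\lambda^p)$, and delete the edge
$(\pi(i),i)$ if
\[
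\left\lfloor\frac{h(i)+u}{\lambda^p}\right\rfloor\ne
\left\lfloor\frac{h(\pi(i))+u}{\lambda^p}\right\rfloor .
\]
This happens with probability $\min(1,(c_i/\lambda)^p)$. The \emph{groups} are
the components that remain. Since $c_1=\Delta>\lambda$, we can fix $u$ so that
their number $G$ satisfies
\begin{equation}\label{eq:groups}
G\le\sum_{i\ge1}\min\bigl(1,(c_i/\lambda)^p\bigr).
\end{equation}
Heights within a group differ by less than $\lambda^p$. Now
$f(e_{\pi(i)},e_i)\le c_i$, and $f^p$ satisfies the triangle inequality, so every
member of a group is within $f$-distance $\lambda$ of the group's root. Its block
is thus adjacent to the root's block, and the group touches at most $D$ blocks.
Also, every remaining edge has $c_i<\lambda$, and therefore
$\delta_\lambda(\pi(i),i)\le k$.

\para{Step 2: the groups in use occupy few blocks.}
Call a group \emph{open at $t$} if it has a member smaller than $t$ and a member
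at least $t$. Such a group contains an edge with $\pi(i)<t\le i$. Choose one such
edge in every open group. Among the chosen edges, let $(j,i^*)$ be one with the
smallest parent. The set $Z=\{e_j,\dots,e_{t-1}\}$ contains the address of every
chosen parent. It is a subset of $\{e_j,\dots,e_{i^*-1}\}$, so it is covered by
$k$ sets of diameter at most $\lambda$.

We now apply (iii) three times. The set $Z$ meets at most $Dk$ blocks. Every open
group has a member in $Z$, so the roots of the open groups lie in at most $D^2k$
blocks. Hence all their members lie in at most $D^3k$ blocks.

\para{Step 3: the cache.}
Consider the following offline policy. It loads blocks on demand, and just before
access $t$ it evicts every block that is not touched by a group open at $t$. By
Step 2 it needs room for at most $D^3k+1\le2D^3k$ blocks. Once a member of a
group accesses a block, that block stays until the group's last access. Each
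group therefore causes at most $D$ misses. By Lemma~\ref{lem:ST}, or directly if
$k=\infty$,
\[
Q_{4D^3k,B}(E)\le2\,Q^{\id}_{2D^3k,B}(E)\le2DG .
\]
Finally, substitute \eqref{eq:groups}, integrate over $\lambda$, and use
\[
\int_0^\infty\min\bigl(1,(c_i/\lambda)^p\bigr)\,d\lambda=\frac{p}{p-1}\,c_i .\qedhere
\]
\end{proof}

\subsection{Main result}
Let $\cM$ be a set of pairs $(k,B)$ that is closed under increasing $k$. It
represents the caches for which an algorithm is known to be good. Call $\ell$
\emph{admissible} if $(k(\lambda),B(\lambda))\in\cM$ for all $\lambda<\Delta$. If
$\cM$ contains all pairs, every $\ell$ is admissible. Under the tall-cache
assumption $M\ge B^2$, admissibility means $k(\lambda)\ge B(\lambda)$. When $D>1$
we use a regularity condition of the kind introduced in~\cite{FLPR12}:
\begin{equation}\label{eq:reg}
\OPT_{k,B}\le\gamma\cdot\OPT_{4D^3k,B}\qquad\text{for all }(k,B)\in\cM .
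\end{equation}

\begin{theorem}\label{thm:general}
Let $A$ be $c$-optimal for $(Q_{k,B})_{(k,B)\in\cM}$ on an arbitrary problem, and
suppose it makes at most $T$ accesses. Let $\ell=(f,g)$ be admissible, where $f$
is a $(p,D)$-spatial cost. If $D=1$, put $C=1$. Otherwise assume \eqref{eq:reg}
and put $C=2D\gamma p/(p-1)$. Then
\[
\WL(A)\le c\,C\,(1+\ln T)\,\OL .
\]
If the problem is $\sigma$-stable on average for these caches, then also
\[
\WL(A)\le c\,C\,\sigma\,\OL .
\]
Conversely, an algorithm that is $c$-optimal for all admissible $\ell$ with $D=1$
is $c$-optimal for $(Q_{k,B})_{(k,B)\in\cM}$.
\end{theorem}
\begin{proof}
Put $w(\lambda)=\OPT_{k(\lambda),B(\lambda)}$, so that $1\le w(\lambda)\le T$. By
Theorem~\ref{thm:equiv}, $\WL(A)\le c\int_0^\Delta w$.

Let $A'$ be any correct algorithm. If $D>1$, put $k'(\lambda)=4D^3k(\lambda)$. If
$D=1$, put $k'(\lambda)=k(\lambda)$ and $\gamma=1$. In both cases
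$\OPT_{k'(\lambda),B(\lambda)}\ge w(\lambda)/\gamma$. Write
$q_I(\lambda)=Q_{k'(\lambda),B(\lambda)}(E(A',I))$. Theorem~\ref{thm:equiv} gives
\begin{equation}\label{eq:comp}
\gamma\int_0^\Delta q_I(\lambda)\,d\lambda\le C\,\WL(A')\qquad\text{for every }I.
\end{equation}
If the problem is $\sigma$-stable on average, we average \eqref{eq:comp} over the
distribution for $A'$. This yields $\int_0^\Delta w\le C\sigma\WL(A')$, which
proves the second bound.

For the first bound, fix $\lambda<\Delta$ and choose $I$ with
$\gamma q_I(\lambda)\ge w(\lambda)$. By \eqref{eq:incl}, $q_I$ is non-increasing,
so \eqref{eq:comp} gives $\lambda w(\lambda)\le C\,\WL(A')$. Put
$S=\sup_{\lambda<\Delta}\lambda w(\lambda)$. Then $\Delta\le S\le C\,\WL(A')$, and
\[
\int_0^\Delta w\ \le\ \int_0^{\Delta/T}T\,d\lambda
+\int_{\Delta/T}^\Delta\frac S\lambda\,d\lambda\ \le\ S\,(1+\ln T).
\]

For the converse, let $(k,B)\in\cM$. If $B\ge U$, every algorithm has exactly one
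miss. Otherwise let $f$ be the hierarchy with a single level, of block size $B$
and weight $1$. Let $g(\delta)$ be $0$ for $\delta\le k$ and $1$ for $\delta>k$.
This $\ell$ is admissible, and $\QL=Q_{k,B}$ by Theorem~\ref{thm:equiv}.
\end{proof}

The factor $\ln T$ cannot be improved asymptotically
(Lemma~\ref{lem:logT}). The theorem carries over to ideal caches under a
worst-case form of the memory-smoothness assumption of~\cite{AIJKS}.

\begin{corollary}\label{cor:ideal}
Let $A$ be $c$-optimal for $(Q^{\id}_{k,B})_{(k,B)\in\cM}$, and suppose that
$W^{\id}_{\lceil k/2\rceil,B}(A)\le\gamma_0W^{\id}_{k,B}(A)$ on $\cM$. Then both
bounds of Theorem~\ref{thm:general} hold for every admissible $\ell$, with
stability measured for ideal caches and with $cC$ replaced by a constant that
depends only on $c,\gamma_0,p$ and $D$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:ST} with $h=\lceil k/2\rceil$ gives, on $\cM$,
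\[
\OPT^{\id}_{k,B}\le\OPT_{k,B}\le W_{k,B}(A)\le2\gamma_0W^{\id}_{k,B}(A)
\le2\gamma_0c\,\OPT^{\id}_{k,B}.
\]
So these quantities agree up to constant factors, and optimality and stability
pass to LRU. Applying the hypothesis on $A$ a total of
$\lceil\log_2(4D^3)\rceil$ times gives \eqref{eq:reg}.
\end{proof}

In~\cite{AIJKS}, time is the cost accumulated so far. For slowly growing $g$, such
as $\log_2^b\delta$, that clock is equivalent to ours, provided each access takes
at least one unit of time. Let $g$ be non-decreasing on $[1,\infty)$ with
$g(1)=0$. Define $\hat c_1=1+\Delta$, $t_i=\sum_{j<i}\hat c_j$ and, for $i>1$,
\[
\hat c_i=1+\min\Bigl(\Delta,\ \min_{j<i}\max\bigl(f(e_j,e_i),\,g(t_i-t_j)\bigr)\Bigr).
\]
Put $\hat Q_\ell(E)=\sum_i\hat c_i$.

\begin{theorem}\label{thm:clock}
Suppose that, for some $a\ge2$, we have $g(2)\le a$ and $g(x^2)\le a\,g(x)$ for
all $x\ge2$. Then $\hat Q_\ell(E)=\Theta(|E|+\QL(E))$, with constants depending
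only on $a$, $p$ and $D$. Consequently, if the worst-case number of accesses of
$A$ is also optimal up to a constant, the two bounds of
Theorem~\ref{thm:general} hold for $\hat Q_\ell$ up to a constant.
\end{theorem}

The proof is in Appendix~\ref{app:clock}.

\section{Conclusion}
Cache-oblivious optimality gives a locality guarantee for every problem. In the
memoryless model the worst loss is exactly $\Lambda_N$, and stability on average
characterizes the problems on which the loss is constant. With memory, the
guarantee extends to arbitrary temporal costs and to multidimensional memories.

Two questions remain open. We have not shown that stability on average is
necessary in the model with memory. We have also not determined the loss under
the accumulated-cost clock when $g$ grows polynomially.

\begin{thebibliography}{99}\small
\bibitem{AIJKS} P.~Afshani, J.~Iacono, V.~Jayapaul, B.~Karsin and N.~Sitchinava.
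Locality-of-reference optimality of cache-oblivious algorithms. \emph{APOCS},
2022. We refer to the version arXiv:1902.07928.
\bibitem{AACS87} A.~Aggarwal, B.~Alpern, A.~K. Chandra and M.~Snir. A model for
hierarchical memory. \emph{STOC}, 1987.
\bibitem{AV88} A.~Aggarwal and J.~S. Vitter. The input/output complexity of
sorting and related problems. \emph{Commun. ACM} 31(9), 1988.
\bibitem{BCDI07} M.~B\u{a}doiu, R.~Cole, E.~D. Demaine and J.~Iacono. A unified
access bound on comparison-based dynamic dictionaries. \emph{Theoret. Comput.
Sci.} 382(2), 2007.
\bibitem{CQW26} Y.~Cao, H.~Qi and H.~Wang. An online binary search tree with the
unified bound. arXiv:2611.16272, 2026.
\bibitem{Derryberry} J.~Derryberry. \emph{Adaptive Binary Search Trees}. PhD
thesis, Carnegie Mellon University, 2009.
\bibitem{FLPR12} M.~Frigo, C.~E. Leiserson, H.~Prokop and S.~Ramachandran.
Cache-oblivious algorithms. \emph{ACM Trans. Algorithms} 8(1), 2012.
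\bibitem{Iacono01} J.~Iacono. Alternatives to splay trees with $O(\log n)$
worst-case access times. \emph{SODA}, 2001.
\bibitem{JM13} T.~Jurkiewicz and K.~Mehlhorn. The cost of address translation.
\emph{ALENEX}, 2013. arXiv:1212.0703.
\bibitem{JMN14} T.~Jurkiewicz, K.~Mehlhorn and P.~Nicholson. Cache-oblivious
VAT-algorithms. arXiv:1404.3577, 2014.
\bibitem{MGST70} R.~L. Mattson, J.~Gecsei, D.~R. Slutz and I.~L. Traiger.
Evaluation techniques for storage hierarchies. \emph{IBM Systems J.} 9(2), 1970.
\bibitem{Prokop} H.~Prokop. \emph{Cache-Oblivious Algorithms}. Master's thesis,
MIT, 1999.
\bibitem{ST85} D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list
update and paging rules. \emph{Commun. ACM} 28(2), 1985.
\bibitem{SGD22} W.~Smith, A.~Goldfarb and C.~Ding. Beyond time complexity: data
movement complexity analysis for matrix multiplication. arXiv:2203.02536, 2022.
\bibitem{Yao} A.~C. Yao. Probabilistic computations: toward a unified measure of
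complexity. \emph{FOCS}, 1977.
\end{thebibliography}

\appendix
\section{Deferred proofs}

\subsection{Proof of Theorem~\ref{thm:clock}}\label{app:clock}
Since $\delta_r(j,i)\le i-j\le t_i-t_j$ and $c_i\le\Delta$, we have
$\hat c_i\ge1+c_i$. This proves the lower bound.

For the upper bound, write $\hat Q=\hat Q_\ell(E)$. By induction,
$g(2^{2^h})\le a^{h+1}$ for $h\ge0$. Hence $k(\lambda)\ge2^{2^h}$ for
$\lambda\ge a^{h+1}$. The series $\sum_ha^{h+2}2^{-2^h}$ converges, so there is a
$\lambda_0\ge a$, depending only on $a$ and $D$, with
\[
4aD^3\int_{\lambda_0}^\infty\frac{d\lambda}{k(\lambda)}\le\frac12 .
\]
Fix $\lambda_0\le\lambda<\Delta$, put $k=k(\lambda)\ge2$, and run the LRU cache
$(4D^3k,B(\lambda))$. Call a hit $i$ \emph{late} if $\hat c_i-1>a\lambda$. For a
late hit, let $j$ be the previous access to the same block. Then
$f(e_j,e_i)\le\lambda$, so $g(t_i-t_j)>a\lambda$. If $k=\infty$, this is
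impossible. Otherwise $g(k^2)\le a\lambda$, and so $t_i-t_j>k^2$.

The block stays in the cache from access $j$ until access $i$, and the intervals
$[t_j,t_i)$ that belong to one block are disjoint. Each point of $[0,\hat Q)$
therefore lies in at most $4D^3k$ of these intervals. It follows that there are
at most $4D^3\hat Q/k$ late hits. No access has $\hat c_i-1>a\lambda$ when
$\lambda\ge\Delta$. Thus
\begin{align*}
\hat Q&=|E|+a\int_0^\infty|\{i:\hat c_i-1>a\lambda\}|\,d\lambda\\
&\le(1+a\lambda_0)|E|+a\int_0^\Delta Q_{4D^3k(\lambda),B(\lambda)}(E)\,d\lambda
+\frac{\hat Q}2 .
\end{align*}
Theorem~\ref{thm:equiv} now gives
$\hat Q\le2(1+a\lambda_0)|E|+\frac{4aDp}{p-1}\QL(E)$. The last assertion follows
because the worst-case $\hat Q_\ell$ of any competitor is at least its worst-case
number of accesses, and also at least $\OL$.\qed

\subsection{Details of the example application}\label{app:search}
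Consider a read-only structure on $n$ keys, where $n$ is large. Each cell holds
at most one key, and copies and auxiliary data are allowed. The query is one of
the keys, and it is used only in comparisons with keys that have been read. The
search must reach a cell that holds the query.

A block contains at most $B$ keys, and these split the other candidates into at
most $B+1$ classes with identical comparison results. By induction, at most
$(B+1)^t-1$ queries finish after touching at most $t$ blocks. So at least half of
the queries touch at least $\log_{B+1}(n/2)$ blocks. A uniform query therefore
causes $\Omega(1+\log_{B+1}n)$ expected misses, for every $k$, every $B$ and every
alignment.

A search in the van Emde Boas layout touches $O(1+\log_{B+1}n)$ blocks under any
alignment~\cite{Prokop}, and its addresses increase. It thus matches the lower
bound even for $k=1$. Hence $c$, $\sigma$ and $\gamma$ are constants when $\cM$
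contains all pairs. By Theorems~\ref{thm:equiv} and~\ref{thm:general}, the layout
is optimal for every $\ell=(f,g)$, and its cost is
\[
\Theta\left(\int_0^\Delta\Bigl(1+\frac{\log n}{\log(B(\lambda)+1)}\Bigr)d\lambda\right),
\]
with constants depending only on $p$ and $D$. In Section~\ref{sec:example} we
have $\Delta=\Theta(\log n)$ and $\log(B(\lambda)+1)=\Theta(1+\lambda)$, which
gives $\Theta(\log n\log\log n)$.

The smoothed cost $Q_B$ does not count the first block. For $B\le n^{1/3}$ this
changes the bounds above by a constant factor. For $B>n^{1/3}$, at least half of
the keys have no copy within distance $n/5$ of the first cell read. By
\eqref{eq:visit}, a uniform query then costs $\Omega(\min(1,n/B))$ in
expectation. The layout matches this, since it touches $O(1)$ blocks and its
jumps sum to $O(n)$. So Theorem~\ref{thm:main} also applies with constant $c$ and
$\sigma$.

\section{Necessity of the assumptions}

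\subsection{Limits of Theorem~\ref{thm:general}}

\begin{lemma}\label{lem:logT}
The loss can be $\Omega(\log T)$ with $f(x,y)=\sqrt{|x-y|}$, $g=0$, $c=\gamma=4$
and $\cM$ the set of all pairs.
\end{lemma}
\begin{proof}
Take the problem of Corollary~\ref{cor:tight} with $S=N$ and $K=1$, translated
into an address space whose size $U=O(N^{3/2})$ is a power of two. A block of one
alignment meets at most two blocks of another. So the number of $B$-blocks that
meet a set with gaps $\Gamma'$ is within a factor $2$ of $1+y_{\Gamma'}(B)$. The
proof of Theorem~\ref{thm:lower} then gives, for all $k$ and $B$,
\[
\tfrac12(1+y(B))\le\OPT_{k,B}\le W_{k,B}(A_0)\le2(1+y(B)).
\]
Thus $c=\gamma=4$ is valid. A monotone scan costs $\Delta=O(N^{3/4})$ plus the sum
of the square roots of its jumps. Hence $A_0$, which makes $T=N+1$ accesses,
costs at least $N\Lambda_N$, while scanning $X_j$ costs $O(N)$.
\end{proof}

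In the next two lemmas, block sizes are powers of two. The first uses a bisection
order. The observation that bisection is expensive under a one-source rule
appears in supplementary text in the arXiv source of~\cite{AIJKS}.

\begin{lemma}
If $p=1$ is allowed, the loss can be $\Omega(\log n)$ even with $c=2$ and
$\sigma=\gamma=1$.
\end{lemma}
\begin{proof}
Let $f(x,y)=|x-y|$ and $g=0$. The problem is to compute the parity of $U=n=2^h$
cells. Every instance forces $\lceil n/B\rceil$ misses. A scan attains this bound
and has LoR cost less than $2n$. Now read cell $0$ and process the open interval
$(0,n)$ recursively: first its midpoint, then its left half, then its right half.
All cells of a block except the leftmost are read consecutively, so there are at
most $2\lceil n/B\rceil$ misses. Each midpoint costs half the length of its
interval, for a total of $nh/2$.
\end{proof}

The second lemma explains the form $\max(f,g)$. Let $\ell(r,\delta)$ be any
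finite, non-negative function that is non-decreasing in both arguments. On the
line, charge access $i>1$ the minimum of $\ell(r,\delta_r(j,i))$ over $j<i$ and
$r\ge|e_i-e_j|$, where $\delta_r$ now counts intervals of length $r$. Charge the
first access $\ell(U,1)$.

\begin{lemma}
Assume that $\ell(r,1)$ is unbounded and is $o(r)$. Suppose that, for a constant
$C$ and all $U$, we have $\QL(E)\le C\,\QL(E')$ whenever
$Q_{k,B}(E)\le Q_{k,B}(E')$ for all $k$ and $B$. Then for all positive integers
$d$ and $\delta$,
\[
\max\bigl(\ell(d,1),\ell(0,\delta)\bigr)\le\ell(d,\delta)
\le2C\max\bigl(\ell(d,1),\ell(0,\delta)\bigr).
\]
\end{lemma}
\begin{proof}
The first inequality is monotonicity. For the second, let $m$ be large, let $R$ be
a power of two with $2md\le R<4md$, and put $U=\delta R$. For $0\le s<\delta$,
stream $s$ consists of the addresses $sR+td$ with $0\le t<m$. Let $E$ interleave
the streams in round-robin order. Let $E_1$ run them one after another, and let
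$E_2$ repeat $0,R,\dots,(\delta-1)R$ a total of $m$ times. Let $E'$ be $E_1$
followed by $E_2$.

Each block touched by $E$ causes a miss in $E_1$. This accounts for the first
touches in $E$. Any other miss of $E$ corresponds to a miss at the same position
of $E_2$, on a block that $E_2$ has already touched. For $B\ge R$, this is because
$E$ and $E_2$ have the same block sequence. For $B<R$, it is because in both
sequences the block was last touched one round earlier, and any $\delta$
consecutive accesses meet exactly $\delta$ blocks. Such a miss of $E_2$ remains a
miss in $E'$. Hence $Q_{k,B}(E)\le Q_{k,B}(E')$.

Consider an access of $E$ other than the first. If it uses $r<R/2$, its source is
in the same stream, so it costs at least $\ell(d,\delta)$. If it uses $r\ge R/2$,
it costs at least $\ell(R/2,1)$, which exceeds $\ell(d,\delta)$ for large $m$. In
$E'$, all but $2\delta$ accesses can use the preceding access (in $E_1$) or the
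preceding round (in $E_2$). Therefore
\[
(m\delta-1)\,\ell(d,\delta)\le
C\Bigl(m\delta\bigl(\ell(d,1)+\ell(0,\delta)\bigr)+2\delta\,\ell(\delta R,1)\Bigr).
\]
Divide by $m\delta$ and let $m\to\infty$.
\end{proof}

\subsection{Why the earlier model has to be revised}\label{app:model}

\para{Alignment.}
Section~2 of~\cite{AIJKS} asserts that smoothing changes the number of misses by
at most a factor $2$. With a one-block cache, however, a sequence that alternates
between $B-1$ and $B$ misses on every access, while its smoothed cost is $1/B$
per jump.

\para{The two-sided rule.}
In Section~4 of~\cite{AIJKS}, an access costs $\max(L+R-1,0)$. Here $L$ and $R$
are the least values of $\max(f(d),g(\delta))$ over earlier accesses weakly to the
left and weakly to the right. A side with no earlier access counts as $1$, and
$\delta$ is the cost accumulated since the source.

Let $n\ge4$ be a power of two. Take $f(d)=\min(1,\frac12+\frac d{2n})$, and let
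$g(\delta)$ be $0$ for $\delta\le n$ and $1$ otherwise. This pair satisfies the
hypotheses of their theorem, including $f\ge g$. Computing the parity of cells
$0,\dots,n$ is a $B$-stable problem, and a left-to-right scan is LRU-optimal. The
scan pays at least $\frac12$ per access. Now read $0$ and $n$, and then the
midpoints level by level. A midpoint at distance $d$ from both neighbors pays
$d/n$, so each level pays $\frac12$. The total is $2+\frac12\log_2n$, which never
passes the time threshold. The scan is therefore a factor $\Omega(n/\log n)$ from
optimal, contrary to that theorem.

\para{The clock.}
The same section asserts that the cost for
$\max(\ell_B(d),\min(1,\lfloor\delta B/M\rfloor))$ equals the smoothed LRU cost.
Take $B=1$ and $M=2$, and access $1,\dots,r$ in round $r$, for $r=1,\dots,m$. By
induction, each old cell has age $1$ when it is revisited, so it is free, and only
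the new cell of each round is charged. The total cost is $m$, whereas LRU has
$\Theta(m^2)$ misses. Free accesses can thus keep any number of cells recent.
Definition~\ref{def:lor} prevents this by counting the places visited, and
Theorem~\ref{thm:clock} does so by charging each access one unit of time.

\end{document}
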